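\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\arabic*)}

\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
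\DeclareMathOperator{\Supp}{Supp}

\title{Vassiliev order as codimension: a categorified Birman--Lin theorem for Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Overview}

An invariant $v$ of oriented links can be differentiated. If a singular link $L$ has $r+1$ double points, and resolving one of them positively and negatively gives $L_+$ and $L_-$, one puts
\[
v^{(r+1)}(L)=v^{(r)}(L_+)-v^{(r)}(L_-),\qquad v^{(0)}=v .
\]
Birman and Lin \cite{BL} connected Vassiliev's theory \cite{Vas} with quantum topology by showing that the Taylor coefficients of the Jones polynomial have finite type. For the unnormalized Jones polynomial $\widetilde V$ and a link $L$ with $r$ double points, their theorem says:
\begin{itemize}[leftmargin=4em]
\item[(BL1)] $\widetilde V^{(r)}(L)$ is divisible by $(1-q^2)^r$;
\item[(BL2)] the value of the quotient at $q=1$ depends only on the chord diagram of $L$.
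\end{itemize}

Ito and Yoshida \cite{IY1,IY2} lifted differentiation to Khovanov homology \cite{Kho}. They found a crossing change map $\widehat\Phi$ of bidegree $(0,0)$, the \emph{genus-$1$ map}, whose iterated cones give a complex $C(L;\F_2)$ with Euler characteristic $\widetilde V^{(r)}(L)$. Its homology $\Kh(L;\F_2)$ is an invariant of singular links and satisfies analogues of the FI and four-term relations \cite{IY1,IY3}. Yoshida \cite{Yos} analysed the case $r=1$, and another wall-crossing map had been studied by Shirokova and Webster \cite{Shi,SW}. The problem that motivates this work, raised in the introduction of \cite{IY2}, is to find what the Birman--Lin theorem means for link homology. The literal guess, that $r$-fold cones are acyclic for large $r$, fails already on Euler characteristics.

In this paper we give an answer: \emph{the Vassiliev filtration is a filtration by codimension of support}. We deform the complex of Ito and Yoshida over an affine space. With $r$ double points, the deformed complex is acyclic off a subvariety of codimension $r$. After one further deformation, the part that lives in codimension exactly $r$ depends only on the chord diagram.

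We write $\F=\F_2$. By the \emph{chord diagram} of $L$ we mean its underlying oriented $4$-valent graph $\Gamma$, together with the way the strands run through each vertex. Circles without vertices count as edges. Suppose $\Gamma$ has $r$ vertices and $c$ connected components. Fix $N\ge1$ and put
\[
S_\Gamma=\F[\,y_e\ (e\text{ an edge of }\Gamma),\ g_1,\dots,g_N\,]\Big/\Big(\sum_{e\ni v}y_e\ :\ v\text{ a vertex}\Big),
\]
where loops are counted twice. This is a polynomial ring in $r+c+N$ variables. A point of its spectrum consists of a \emph{flow} $y$ on $\Gamma$ and a polynomial
\[
G(T)=g_1T^3+g_2T^5+\dots+g_NT^{2N+1}.
\]
The homological and quantum degrees are $\deg y_e=(2,2)$ and $\deg g_j=(-4j,-4j-2)$.

\begin{mainthm}\label{main:def}
To each diagram $D$ of a singular link $L$ is associated a finite free bigraded complex $\cC(D)$ over $S_\Gamma$ with the following properties.
\begin{enumerate}
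\item Its homotopy type is an invariant of $L$, which we denote by $\cC(L)$.
\item Setting all variables to zero gives the complex $C(D;\F_2)$ of Ito and Yoshida.
\item Let $\beta_v$ be the jump of the flow along a strand through the double point $v$, and let $L_\pm$ be the resolutions at $v$. Then $\cC(L)/\beta_v\cC(L)$ is the cone of a chain map $\cC(L_-)\to\cC(L_+)$ that specializes to $\widehat\Phi$.
\end{enumerate}
\end{mainthm}

The next result is the categorified form of (BL1).

\begin{mainthm}\label{main:codim}
Let $L$ have $r$ double points, and let $N\ge r+c-1$. Then the support of the homology of $\cC(L)$ has codimension at least $r$ in $\Spec S_\Gamma$. If $\Gamma$ is connected and $\Kh(L;\F_2)\ne0$, the codimension is exactly $r$.
\end{mainthm}

The second assertion has no counterpart for polynomials: it holds even when $\widetilde V^{(r)}(L)$ vanishes to order greater than $r$.

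To categorify (BL2) we add a variable $\eps$ of bidegree $(-2,-6)$ and put $\Theta(T)=G'(T)^2+\eps T$. Call a flow \emph{admissible} if, at each vertex, it takes exactly two values, and equal values sit either along each strand, or on the two incoming and on the two outgoing edges. Let
\[
Z_\Gamma=\{(y,G,\eps)\ :\ \eps\neq0,\ y\text{ is admissible, and }\Theta(y_e)\text{ is independent of }e\}.
\]

\begin{mainthm}\label{main:symbol}
Suppose that $\Gamma$ is connected, as it is for a singular knot, and that $N\ge r\ge1$. For every diagram $D$ of $L$ there is a finite free complex $\cC_\eps(D)$ over $S_\Gamma[\eps]$, with $\cC_\eps(D)/\eps=\cC(D)$, such that:
\begin{enumerate}
\item the support of its homology meets $\{\eps=0\}$ in a set of codimension at least $r+1$ in $\Spec S_\Gamma[\eps]$;
\item the bigraded module $\cW(\Gamma)=H(\cC_\eps(D))[\eps^{-1}]$ depends only on the chord diagram;
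\item $Z_\Gamma$ is a smooth, possibly empty, subvariety of codimension $r$ in $\Spec S_\Gamma[\eps^{\pm1}]$, and $\cW(\Gamma)$ is locally free of rank two on $Z_\Gamma$.
\end{enumerate}
\end{mainthm}

Thus, modulo modules supported in codimension $r+1$, the homology of $\cC_\eps(D)$ is a function of the chord diagram. Passing to Hilbert series gives back the classical theorem.

\begin{maincor}
Main Theorem~\ref{main:codim} implies \textup{(BL1)}. In the setting of Main Theorem~\ref{main:symbol}, the weight in \textup{(BL2)} is the degree of $\cW(\Gamma)$, in the sense of Section~\ref{sec:euler}:
\[
\frac{\widetilde V^{(r)}(L)}{(1-q^2)^r}\bigg|_{q=1}=\deg_r\cW(\Gamma).
\]
\end{maincor}

The results have three limitations. First, the construction uses characteristic $2$, which is also the setting of \cite{IY1}. Second, the skein triangle holds on the hyperplane $\beta_v=0$ and not on the whole parameter space. Third, we prove invariance for $\cC_\eps(D)/\eps$ and for $H(\cC_\eps(D))[\eps^{-1}]$, but not for $\cC_\eps(D)$ itself.

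Several ingredients come from earlier work. At ordinary crossings our deformation is that of Batson and Seed \cite{BS}, written with curved complexes as in \cite{GH}; see also \cite{CK,San}. There the parameters are constant on each link component. The four-term complex at a double point is, after a rotation, Hogancamp's complex $Q_2$ \cite{Hog}. The variable $\eps$ corresponds to Rasmussen's spectral sequence $E(-1)$ \cite{Ras}, and we introduce it through Ballinger's version \cite{Bal} of the matrix factorizations of Khovanov and Rozansky \cite{KR}. Admissible flows are colorings of the kind counted by the Penrose polynomial \cite{Aig}. The new ingredient is a deformation at a double point which lets the parameters jump there and which involves $G$. Together they force the codimension to be $r$.

The paper is arranged as follows. Section~\ref{sec:review} collects what we need about Khovanov complexes and Hilbert series. The complex $\cC(D)$ is built in Section~\ref{sec:def}, and its invariance is established in Section~\ref{sec:inv}. Main Theorem~\ref{main:codim} is proved in Section~\ref{sec:codim}, and Main Theorem~\ref{main:symbol} in Section~\ref{sec:symbol}.

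\section{Quick review of singular Khovanov complexes and supports}\label{sec:review}

All objects are bigraded, with shifts $W[k]\{l\}^{i,j}=W^{i-k,j-l}$. Differentials have bidegree $(1,0)$ unless stated otherwise. There are no signs, since we work over $\F$.

\subsection{Complexes of singular tangles}

We use Bar-Natan's category of dotted cobordisms \cite{BN} for the Frobenius algebra $A=\F[x]/(x^2)$. A saddle has degree $(0,-1)$ and a dot has degree $(0,-2)$. Between two flat tangles without circles, the morphisms have a basis of unions of discs, each carrying at most one dot. A closed flat diagram with $k$ circles is identified with $A^{\otimes k}$, where $1^{\otimes k}$ has quantum degree $k$.

A \emph{node} of a diagram is a crossing or a double point. We draw a node pointing upward and number its ends $1$ (bottom left), $2$ (bottom right), $3$ (top left) and $4$ (top right). The ends can be paired in three ways:
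\[
I=13|24,\qquad E=12|34,\qquad X=14|23 .
\]
The strands follow $X$, and $I$ and $E$ are the two smoothings. Write $s$ for the saddle between $I$ and $E$, in either direction, and $x_i$ for a dot at the $i$-th end. On both smoothings $x_1+x_2+x_3+x_4=0$. Put
\[
a=x_1+x_2,\qquad b=x_1+x_4,\qquad \bar c=x_1+x_3=a+b .
\]
Then
\begin{equation}\label{eq:rel}
a=0\text{ on }E,\qquad \bar c=0\text{ on }I,\qquad s^2=b,\qquad as=sa=0 .
\end{equation}

A positive and a negative crossing are assigned the complexes
\[
I\{1\}\xrightarrow{s}E[1]\{2\}\qquad\text{and}\qquad E[-1]\{-2\}\xrightarrow{s}I\{-1\}.
\]
The genus-$1$ map from the second to the first is $s^2=a$ on $I$, and zero on $E$. A double point is assigned its cone
\begin{equation}\label{eq:Q}
Q=\Big(E[-2]\{-2\}\xrightarrow{s}I[-1]\{-1\}\xrightarrow{a}I\{1\}\xrightarrow{s}E[1]\{2\}\Big).
\end{equation}
We call the four terms $Q_{-2},Q_{-1},Q_0,Q_1$. Planar composition gives a complex $\br T$ for each singular tangle diagram $T$. For a closed diagram $D$ this is $C(D;\F_2)$.

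Diagrams of isotopic singular links are related by planar isotopy and the following \emph{moves} \cite{BEHY}: Reidemeister moves, passing a strand over or under a double point, and moving a crossing of two parallel strands through a double point of those strands.

\begin{theorem}[{\cite[Theorem 1]{BN}, \cite[Main Theorem B]{IY2}}]\label{thm:IY}
If $T$ and $T'$ are the two sides of a move, then $\br T$ and $\br{T'}$ are homotopy equivalent, by an equivalence of bidegree $(0,0)$.
\end{theorem}

In \cite{IY2} the genus-$1$ map is a tube between the two sheets minus a handle on one sheet. For our $A$ a handle is zero, so this map is $a$.

\subsection{Euler characteristics and supports}\label{sec:euler}

Call a bigraded polynomial ring $B=\F[z_1,\dots,z_p]$ \emph{positive} if some linear form is positive on every $\deg z_i$. Then each bidegree of a finitely generated module is finite dimensional. The form
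\begin{equation}\label{eq:pos}
(i,j)\longmapsto(4N+1)i-4Nj
\end{equation}
is positive on $\deg y_e$, $\deg g_j$, $(0,-2)$ and $(-1,-3)$. In particular $S_\Gamma$ and $S_\Gamma[\eps]$ are positive. We write $B_+=(z_1,\dots,z_p)$.

\begin{lemma}\label{lem:nak}
Let $Y$ be a finite free complex over a positive ring $B$.
\begin{enumerate}
\item If $Y/B_+Y$ is acyclic, then $Y$ is contractible.
\item If the fibre of $Y$ at a prime $\mathfrak p$ has nonzero homology, then $\mathfrak p\in\Supp H(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend a contraction $\kappa$ of $Y/B_+Y$ linearly to $Y$. Then $d\kappa+\kappa d=1+\nu$, where $\nu$ has bidegree $(0,0)$ and entries in $B_+$. By positivity $\nu$ is nilpotent, so an automorphism of $Y$ is null-homotopic.

(2) The residue field of $B_{\mathfrak p}$ has a finite free resolution. Hence the fibre is acyclic if $Y_{\mathfrak p}$ is.
\end{proof}

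Assume now that each $\deg z_i=(h_i,j_i)$ has both entries even. The Hilbert series of a finitely generated bigraded $B$-module $M$ is $K_M(t,q)/\prod_i(1-t^{h_i}q^{j_i})$ for a Laurent polynomial $K_M$; see \cite[Chapter 8]{MS}. Put $\chi(M)=K_M(-1,q)$. It is additive in exact sequences.

\begin{lemma}\label{lem:euler}
\begin{enumerate}
\item For a finite free complex $Y$, the polynomial $\chi(H(Y))$ is the graded Euler characteristic of $Y/B_+Y$.
\item If $\Supp M$ has codimension at least $n$, then $(1-q^2)^n$ divides $\chi(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $K_Y=K_{H(Y)}+(1+t^{-1})K_{dY}$, and $K_Y$ counts the generators of $Y$.

(2) By additivity we may take $M=B/\mathfrak a$ with $\mathfrak a$ bihomogeneous. Replacing $\mathfrak a$ by an initial ideal preserves the Hilbert series and the dimension. A quotient by a monomial ideal of codimension at least $n$ is filtered by shifts of modules $B/(z_i:i\in J)$ with $|J|\ge n$. For these, $\chi=\prod_{i\in J}(1-q^{j_i})$.
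\end{proof}

For $M$ as in (2) we define
\[
\deg_nM=\frac{\chi(M)}{(1-q^2)^n}\bigg|_{q=1}.
\]
This integer is additive, vanishes on modules supported in codimension $n+1$, and is unchanged by shifts of even homological degree.

Let $B=S_\Gamma[\eps]$, and let $\cW$ be a finitely generated bigraded $B[\eps^{-1}]$-module supported in codimension at least $n$. We put $\deg_n\cW=\deg_nM$ for any finitely generated bigraded $B$-submodule $M\subset\cW$ with $M[\eps^{-1}]=\cW$. For two choices $M,M'$ we have $\eps^kM'\subset M$ for some $k$, and the quotient is supported in codimension at least $n+1$. So $\deg_n\cW$ is well defined.

\section{Deformation of the genus-\texorpdfstring{$1$}{1} map}\label{sec:def}

\subsection{Flows at a double point}

Let $y_1,\dots,y_4$ be the values of a flow at the ends of a node, so that their sum is zero. Put $\alpha=y_1+y_2$ and $\beta=y_1+y_4$. Then
\begin{equation}\label{eq:yx}
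y_2=y_1+\alpha,\qquad y_4=y_1+\beta,\qquad y_3=y_1+\alpha+\beta,\qquad \sum_iy_ix_i=\alpha b+\beta a .
\end{equation}
At a crossing $\beta=0$.

Regard $y_1,\alpha,\beta$ as indeterminates. The polynomial $\sum_iG(y_i)$ vanishes when $\alpha=0$ and when $\beta=0$. Hence there is a unique polynomial $\eta$, of bidegree $(-2,-4)$, with
\begin{equation}\label{eq:eta}
G(y_1)+G(y_2)+G(y_3)+G(y_4)=\eta\,\alpha\beta .
\end{equation}
Each vertex $v$ of $\Gamma$ thus gives elements $\alpha_v,\beta_v,\eta_v\in S_\Gamma$. They are unchanged by the relabelling $1\leftrightarrow2$, $3\leftrightarrow4$, so they depend only on the chord diagram.

\begin{lemma}\label{lem:eta}
We have $\sum_v\eta_v\alpha_v\beta_v=0$ in $S_\Gamma$. Moreover:
\begin{enumerate}
\item if $\beta=0$, then $\eta\alpha=G'(y_1)+G'(y_2)$;
\item if $\alpha=0$, then $\eta\beta=G'(y_1)+G'(y_4)$;
\item if $\alpha=\beta=0$, then $\eta=0$.
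\end{enumerate}
\end{lemma}

\begin{proof}
When \eqref{eq:eta} is summed over the vertices, each $G(y_e)$ occurs an even number of times. For (1), (2) and (3), differentiate \eqref{eq:eta} in $\beta$, in $\alpha$, and in both variables, respectively. In (3) use $G''=0$.
\end{proof}

\subsection{Local curved complexes}

A \emph{curved complex} with curvature $W$ is an object with an endomorphism $d$ of bidegree $(1,0)$ such that $d^2=W$. Our curvatures are combinations of boundary dots and scalars. They commute with all morphisms, and they add under planar composition.

At a crossing of either sign we keep the map $s$ and add $\alpha s$ in the opposite direction. By \eqref{eq:rel} the curvature is $\alpha b$.

At a double point we equip $Q_{-2}\oplus Q_{-1}\oplus Q_0\oplus Q_1$ with the following endomorphism, whose columns are indexed by the source:
\begin{equation}\label{eq:vertex}
d=\begin{pmatrix}
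0&\alpha s&0&\alpha\beta\\
s&0&\beta&0\\
0&a+\alpha\eta&0&\alpha s\\
\eta&0&s&0
\end{pmatrix}.
\end{equation}
Every entry has bidegree $(1,0)$.

\begin{lemma}\label{lem:curv}
Let $\alpha,\beta,\eta$ be independent variables. Then \eqref{eq:vertex} satisfies
\[
d^2=\alpha b+\beta a+\eta\alpha\beta .
\]
\end{lemma}

\begin{proof}
On $Q_{-1}$ and $Q_0$ the diagonal entry of $d^2$ is $\alpha s^2+\beta(a+\alpha\eta)$. On $Q_{-2}$ and $Q_1$ it is $\alpha s^2+\eta\alpha\beta$, and there $a=0$. The entries $Q_{-2}\to Q_0$ and $Q_{-1}\to Q_1$ equal $as+2\alpha\eta s=0$. The entries $Q_0\to Q_{-2}$ and $Q_1\to Q_{-1}$ equal $2\alpha\beta s=0$. The others vanish by parity.
\end{proof}

\subsection{The deformed complex}

Let $D$ be a diagram of $L$. Each arc of $D$ between two nodes lies on an edge of $\Gamma$, and so carries a variable $y_e\in S_\Gamma$.

\begin{definition}
The complex $\cC(D)$ is the planar composite, over $S_\Gamma$, of the curved complexes above, with $(\alpha,\beta,\eta)=(\alpha_v,\beta_v,\eta_v)$ at each double point $v$.
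\end{definition}

By \eqref{eq:yx} and Lemma~\ref{lem:curv}, the total curvature is
\[
\sum_{\text{nodes}}\ \sum_{i=1}^4y_ix_i+\sum_v\eta_v\alpha_v\beta_v .
\]
In the first sum each arc contributes the same term at both of its ends. The second sum is zero by Lemma~\ref{lem:eta}. Therefore $\cC(D)$ is a complex.

\begin{proof}[Proof of Main Theorem~\ref{main:def}, parts (2) and (3)]
Setting all variables to zero turns \eqref{eq:vertex} into \eqref{eq:Q} and removes the reverse maps at the crossings. This proves (2).

The flows on $\Gamma$ with $\beta_v=0$ are the flows on the chord diagram of $L_\pm$, so $S_\Gamma/(\beta_v)$ is the ground ring of $\cC(L_\pm)$. For $\beta=0$, the upper right $2\times2$ block of \eqref{eq:vertex} vanishes. The two diagonal blocks are the curved complex of a negative crossing, shifted by $[-1]$, and that of a positive crossing. Thus \eqref{eq:vertex} is the cone of the map given by $a+\alpha\eta$ on $I$ and by $\eta$ on $E$. This map specializes to $\widehat\Phi$.
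\end{proof}

\section{Invariance}\label{sec:inv}

We show that the equivalences of Theorem~\ref{thm:IY} extend over the parameters. The obstructions lie in the odd homology of an endomorphism complex, which we compute first.

Let $\theta\in\End(Q)$ be the identity map $Q_{-2}\to Q_1$. It is a cycle of bidegree $(3,4)$, and it is the coefficient of the monomial $\eta$ in \eqref{eq:vertex}. If $T$ has exactly one double point, we use the same letter for the induced endomorphism of $\br T$.

\begin{lemma}\label{lem:ext}
Let $T$ be one side of a move, and put $H^{i,j}=H^{i,j}(\End\br T)$.
\begin{enumerate}
\item If $T$ has no double point, then $H^{i,j}=0$ for $i\neq0$.
\item If $T$ has a double point, $i$ is odd and $H^{i,j}\ne0$, then either $i=3$ and $j\le4$, or $i=-3$ and $j\le-6$. Moreover $H^{3,4}$ is one dimensional, spanned by $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attaching a crossing at two adjacent boundary points is an equivalence of homotopy categories, by the second Reidemeister move. So it does not change $H^{i,j}$. In case (1), $\br T$ is either homotopy equivalent to a flat tangle or obtained from one by attaching crossings, and the claim follows.

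In case (2), $\br T$ is obtained by attaching crossings to $Q$, or to the disjoint union of $Q$ and an arc. The arc tensors the endomorphism complex with a space having generators in bidegrees $(0,0)$ and $(0,-2)$. It therefore suffices to treat $Q$.

Up to shifts, the complex $\Hom(I,Q)$ is
\[
A\xrightarrow{\ \Delta\ }A\otimes A\xrightarrow{x\otimes1+1\otimes x}A\otimes A\xrightarrow{\ \mu\ }A ,
\]
where $\mu$ and $\Delta$ are the product and the coproduct. It is exact. The complex $\Hom(E,Q)$ is
\[
A\otimes A\xrightarrow{\ \mu\ }A\xrightarrow{\ 0\ }A\xrightarrow{\ \Delta\ }A\otimes A .
\]
Its homology has generators in bidegrees $(-2,-4)$, $(-2,-6)$, $(1,2)$ and $(1,0)$.

Filter $\End(Q)$ by the terms of the source. Only $Q_{-2}$ and $Q_1$ contribute, and they shift the four bidegrees by $(2,2)$ and by $(-1,-2)$, respectively. So the odd homology is a subquotient of a space with one generator in each of the bidegrees
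\[
(3,4),\quad(3,2),\quad(-3,-6),\quad(-3,-8).
\]
Finally, $\theta$ is not a boundary, since $Q$ has no nonzero endomorphism of bidegree $(2,4)$.
\end{proof}

Let $T$ and $T'$ be the two sides of a move. Let $S_0$ be the polynomial ring of flows on their common underlying graph. If there is a double point, adjoin $\eta$ to $S_0$ as an independent variable. Section~\ref{sec:def} gives curved complexes $(M,d)$ and $(M',d')$ over $S_0$ that deform $\br T$ and $\br{T'}$. They have the same curvature, namely $\sum y_ex_e$ over the boundary points, plus $\eta\alpha\beta$ if there is a double point. Hence $\delta f=d'f+fd$ is a differential on $\Hom(M,M')$.

\begin{proposition}\label{prop:lift}
Every homotopy equivalence $f_0:\br T\to\br{T'}$ of bidegree $(0,0)$ is the specialization of a map $f:M\to M'$ of bidegree $(0,0)$ with $\delta f=0$.
\end{proposition}

\begin{proof}
We construct $f$ by induction on the polynomial degree in the variables of $S_0$. Suppose that $\delta f$ has no terms of degree less than $k$, where $k\geq 1$. Since $\delta^2=0$, the coefficient $o_{\mathbf m}$ in $\delta f$ of a monomial $\mathbf m$ of degree $k$ is a cycle of the undeformed complex $\Hom(\br T,\br{T'})$. If every $o_{\mathbf m}$ is a boundary, we can correct $f$ in degree $k$ and continue.

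Suppose $\mathbf m$ has degree $n$ in the flow variables and degree $m$ in $\eta$. Then $o_{\mathbf m}$ has bidegree
\[
(1-2n+2m,\ -2n+4m).
\]
The first entry is odd, and $\Hom(\br T,\br{T'})\simeq\End\br T$. If there is no double point, $o_{\mathbf m}$ is a boundary by Lemma~\ref{lem:ext}(1). Otherwise Lemma~\ref{lem:ext}(2) leaves two cases.
\begin{itemize}
\item If the first entry is $-3$, then $n=m+2$ and the second entry is $2m-4>-6$. The homology group is zero.
\item If the first entry is $3$, then $m=n+1$ and the second entry is $2n+4$. The homology group is zero unless $\mathbf m=\eta$.
\end{itemize}
The remaining obstruction is $o_\eta=\theta f_0+f_0\theta$. As $f_0$ is an equivalence, both summands are nonzero classes in a one-dimensional vector space over $\F_2$. Their sum is therefore a boundary.

The process stops, because the undeformed Hom complex is finite dimensional and the bidegree of $\mathbf m$ determines $(n,m)$.
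\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:def}, part (1)]
Let $D$ and $D'$ differ by a move. Take $f_0$ from Theorem~\ref{thm:IY} and $f$ from Proposition~\ref{prop:lift}. Substitute $\eta_v$ for $\eta$ and extend $f$ by the identity outside the disc of the move. This gives a chain map $\cC(D)\to\cC(D')$ that becomes a homotopy equivalence when all variables are set to zero. By Lemma~\ref{lem:nak}(1), its cone is contractible.
\end{proof}

\section{The finite type property}\label{sec:codim}

\subsection{Equations for the support}

\begin{lemma}\label{lem:ann}
For each double point $v$, the elements $\alpha_v\beta_v$, $(\eta_v\alpha_v)^2$ and $(\eta_v\beta_v)^2$ annihilate $H(\cC(D))$.
\end{lemma}

\begin{proof}
Let $d_v$ be the matrix \eqref{eq:vertex}, and let $z$ be one of its independent variables $\eta,\beta,\alpha$. Differentiating the identity of Lemma~\ref{lem:curv} gives
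\[
d_v\,\frac{\partial d_v}{\partial z}+\frac{\partial d_v}{\partial z}\,d_v=\frac{\partial}{\partial z}(\alpha b+\beta a+\eta\alpha\beta).
\]
After substitution, $\partial d_v/\partial z$ acts on $\cC(D)$ and commutes with the differentials at the other nodes. Hence
\[
\alpha_v\beta_v,\qquad a+\eta_v\alpha_v,\qquad b+\eta_v\beta_v
\]
are null-homotopic on $\cC(D)$. Dots square to zero, so $a^2=b^2=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:codim}]
Let $(y,G)$ be a point of the support over the algebraic closure $\overline\F$. By Lemma~\ref{lem:ann}, at each vertex
\[
\alpha\beta=\eta\alpha=\eta\beta=0 .
\]
The first equation says that the four values of $y$ fall into two equal pairs. By Lemma~\ref{lem:eta}, the other two then say that $G'$ takes the same value on both pairs. Consequently
\begin{equation}\label{eq:const}
e\longmapsto G'(y_e)\ \text{ is constant on each component of }\Gamma .
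\end{equation}

Partition the edges according to the value of $y$, and let $m$ be the number of parts. The indicator function of each part is a flow, and these flows are linearly independent. So $m\le r+c\le N+1$. There are finitely many partitions, and the flows inducing a given one form a set of dimension at most $m$.

Fix such a flow, with distinct values $w_1,\dots,w_m$. The squares $w_i^2$ are also distinct, and $G'(T)=\sum_{j=1}^Ng_j(T^2)^j$. Since $m\le N+1$, interpolation shows that the linear map
\[
\overline\F^{\,N}\longrightarrow\overline\F^{\,m}/(\text{constants}),\qquad G\longmapsto\big(G'(w_1),\dots,G'(w_m)\big)
\]
is onto. Condition \eqref{eq:const} confines the image to a subspace of dimension at most $c-1$. It therefore imposes at least $m-c$ independent conditions on $G$. Hence the support has dimension at most
\[
m+N-(m-c)=N+c ,
\]
while $\Spec S_\Gamma$ has dimension $N+c+r$.

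Now let $\Gamma$ be connected. The constant flows, with $G$ arbitrary, form a linear subspace of codimension $r$. On it $\alpha=\beta=0$ at every node, and $\eta=0$ at every double point by Lemma~\ref{lem:eta}(3). So each fibre of $\cC(D)$ over this subspace is $C(D;\F_2)$ with extended scalars. If $\Kh(L;\F_2)\neq0$, the subspace lies in the support by Lemma~\ref{lem:nak}(2).
\end{proof}

\subsection{Truncations}

Let $\mathcal D_n(S_\Gamma)$ be the Verdier quotient of the homotopy category of finite free complexes by those whose homology is supported in codimension greater than $n$. The next statement is the categorical form of truncating the Taylor series of the Jones polynomial.

\begin{corollary}\label{cor:trunc}
Let $N\ge r+c-1$. The Euler characteristic at the origin induces a homomorphism
\[
K_0(\mathcal D_n(S_\Gamma))\longrightarrow\mathbb Z[q^{\pm1}]/(1-q^2)^{n+1},
\]
which sends the class of $\cC(L)$ to $\widetilde V^{(r)}(L)$. If $r>n$, then $\cC(L)$ is the zero object of $\mathcal D_n(S_\Gamma)$. In particular \textup{(BL1)} holds.
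\end{corollary}

\begin{proof}
The homomorphism exists by Lemma~\ref{lem:euler}. Its value on $\cC(L)$ is given by Main Theorem~\ref{main:def}(2). The vanishing is Main Theorem~\ref{main:codim}, and (BL1) is the case $n=r-1$.
\end{proof}

\section{The categorified weight system}\label{sec:symbol}

In this section $\Gamma$ is connected and $N\ge r\ge1$. We fix a diagram $D$ with $n$ nodes, and we write $S=S_\Gamma$ and $\eps=\lambda^2$, where $\deg\lambda=(-1,-3)$.

\subsection{Two lemmas}

For elements $p,p'$ of a commutative ring, let $(p\,|\,p')$ be the free module on $v_0,v_1$ with the endomorphism $v_0\mapsto pv_1$, $v_1\mapsto p'v_0$. This is a matrix factorization of $pp'$. We simplify matrix factorizations in two standard ways. The first is Gaussian elimination of a matrix entry that is a unit. The second is the following lemma; compare \cite{KR,Ras}.

\begin{lemma}\label{lem:excl}
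Let $M$ be a free matrix factorization of $pp'$, so that $(p\,|\,p')\otimes M$ is a complex. If $p$ is not a zero divisor, the projection onto $v_1\otimes M/pM$ is a quasi-isomorphism. The same holds with $p',v_0$ in place of $p,v_1$.
\end{lemma}

\begin{proof}
The kernel is $(v_0\otimes M)\oplus(v_1\otimes pM)$. It is contracted by $v_1\otimes pm\mapsto v_0\otimes m$.
\end{proof}

Consider a connected $4$-valent graph with a pairing of the four ends at each vertex. The pairings split the edges into $k$ circles. The \emph{touch graph} has these circles as vertices, and one edge for each original vertex, joining the circles of its two pairs. It is connected. Let $\ell_v$ be the sum of the values of a flow on one of the two pairs at $v$.

\begin{lemma}\label{lem:tree}
Let $\tau$ be a spanning tree of the touch graph. The forms $\ell_v$ with $v\notin\tau$ are linearly independent. Their common zeros are the flows that are constant on each circle.
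\end{lemma}

\begin{proof}
On a connected $4$-valent graph with $p$ vertices, the flows form a space of dimension $p+1$. Splitting the vertices outside $\tau$ according to their pairings leaves a connected graph with $k-1$ vertices. The common zeros are the flows on this graph, so they form a space of dimension $k$. It contains the flows constant on circles, hence equals that space. Independence follows by counting dimensions.
\end{proof}

\subsection{The complex \texorpdfstring{$\cC_\eps(D)$}{C(D) with epsilon}}

Give each arc of $D$ a variable $x_e$ of bidegree $(0,-2)$, and let $x_0$ be one of them. Put
\[
R=\F[x_e]\big/\big(x_1+x_2+x_3+x_4\text{ at each node},\ x_0^2\big).
\]
At each node define $a,b,\bar c\in R$ as before. Then $ab\bar c=x_1^3+x_2^3+x_3^3+x_4^3$, so the sum of $ab\bar c$ over all nodes is zero. Following \cite{Bal}, we replace the two smoothings by
\[
\mathsf I=(\bar c\,|\,ab),\qquad \mathsf E=(a\,|\,b\bar c),
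\]
with $v_0$ and $v_1$ in quantum degrees $1$ and $0$. Their differentials, denoted $d_0$, have bidegree $(0,-3)$. In either direction between $\mathsf I$ and $\mathsf E$, define
\[
s(v_0)=v_1,\qquad s(v_1)=bv_0 .
\]
This map has bidegree $(0,-1)$, commutes with $d_0$, and satisfies $s^2=b$.

\begin{lemma}\label{lem:cube}
Choose a smoothing at every node, producing $k$ circles, and let $\mathsf K$ be the tensor product over $R$ of the corresponding factorizations. Then $H(\mathsf K\{1\},d_0)\cong A^{\otimes k}$ as graded $R$-modules, where $x_e$ acts as a dot. Under these isomorphisms, the maps $s$ induce the product and the coproduct of $A$.
\end{lemma}

\begin{proof}
Choose $\tau$ as in Lemma~\ref{lem:tree}. The first entries of the factors at the nodes outside $\tau$ are the forms $\ell_v$. They vanish on constant flows, so together with $x_0$ they are independent. Apply Lemma~\ref{lem:excl} to them. One variable $x_i$ remains for each circle.

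The factor at a node of $\tau$ joining circles $i$ and $j$ becomes $(0\,|\,x_i^2+x_j^2)$. These second entries form a regular sequence, and Lemma~\ref{lem:excl} leaves $\F[x_0,\dots,x_{k-1}]/(x_0^2,\dots,x_{k-1}^2)$. Its generator uses $v_0$ at exactly $k-1$ nodes. After the shift $\{1\}$ it has degree $k$, as required.

The maps $s$ are $R$-linear, so they are determined by the image of the generator $1$. Suppose a saddle merges circles $i$ and $j$. For degree reasons it sends $1$ to $0$ or to $1$. Its composite with the reverse saddle is $b=x_i+x_j\neq0$. Therefore the merge sends $1$ to $1$, and the split sends $1$ to $x_i+x_j$.
\end{proof}

We now lift the curved complexes of Section~\ref{sec:def}. Replace $I$ and $E$ by $\mathsf I$ and $\mathsf E$, keeping the shifts, and let $d_1$ be given by the same matrices as before. At a crossing put $\tilde d=d_0+\lambda d_1$. Then $\tilde d^{\,2}=ab\bar c+\eps\alpha b$.

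At a double point, write $\mathsf p_i,\mathsf m_i,\mathsf n_i,\mathsf o_i$ for the copies of $v_i$ in $Q_{-2},Q_{-1},Q_0,Q_1$. Put $\tilde d=d_0+\lambda d_1+\eps d_2$, where $d_2$ has four nonzero entries. Explicitly, with $a'=a+\alpha\eta$,
\begin{equation}\label{eq:MF}
\begin{aligned}
\tilde d\,\mathsf p_0&=a\,\mathsf p_1+\lambda\mathsf m_1+\lambda\eta\,\mathsf o_0,\\
\tilde d\,\mathsf m_0&=\bar c\,\mathsf m_1+\lambda\alpha\,\mathsf p_1+\lambda a'\mathsf n_0+\eps\,\mathsf o_0,\\
\tilde d\,\mathsf n_1&=ab\,\mathsf n_0+\lambda\beta\,\mathsf m_1+\lambda b\,\mathsf o_0,\\
\tilde d\,\mathsf o_1&=(b\bar c+\eps\beta)\,\mathsf o_0+\lambda\alpha\beta\,\mathsf p_1+\lambda\alpha b\,\mathsf n_0,\\[1ex]
\tilde d\,\mathsf p_1&=(b\bar c+\eps\beta)\,\mathsf p_0+\lambda b\,\mathsf m_0+\lambda\eta\,\mathsf o_1+\eps\,\mathsf n_1,\\
\tilde d\,\mathsf m_1&=ab\,\mathsf m_0+\lambda\alpha b\,\mathsf p_0+\lambda a'\mathsf n_1,\\
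\tilde d\,\mathsf n_0&=\bar c\,\mathsf n_1+\lambda\beta\,\mathsf m_0+\lambda\mathsf o_1,\\
\tilde d\,\mathsf o_0&=a\,\mathsf o_1+\lambda\alpha\beta\,\mathsf p_0+\lambda\alpha\,\mathsf n_1.
\end{aligned}
\end{equation}
Substituting the last four lines into the first four gives
\[
\tilde d^{\,2}=ab\bar c+\eps(\alpha b+\beta a+\eta\alpha\beta)
\]
on $\mathsf p_0,\mathsf m_0,\mathsf n_1,\mathsf o_1$. The same identity then holds on the other four generators, since the two blocks of $\tilde d$ are square matrices over a domain.

Let $(\mathsf M,\tilde d)$ be the tensor product of these factorizations over $R\otimes S[\lambda]$, shifted by $\{1\}$. The curvatures cancel as in Section~\ref{sec:def}. So $\tilde d$ is a differential, of bidegree $(0,-3)$.

\begin{proposition}\label{prop:eps}
There is a finite free complex $\cC_\eps(D)$ over $S[\eps]$ with $\cC_\eps(D)/\eps=\cC(D)$ and
\[
\cC_\eps(D)\otimes_{\F[\eps]}\F[\lambda^{\pm1}]\ \simeq\ \big(\mathsf M[\lambda^{-1}],\ \lambda^{-1}\tilde d\big).
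\]
\end{proposition}

\begin{proof}
The differential $d_0$ does not involve $S[\lambda]$. Choose a homogeneous $\F$-linear deformation retraction onto its homology, with inclusion $\iota$, projection $\pi$ and homotopy $\kappa$. Extend these maps $S[\lambda]$-linearly, and put $\rho=\tilde d-d_0$.

The operator $\kappa\rho$ has bidegree $(0,0)$ and is divisible by $\lambda$. By the positivity of \eqref{eq:pos}, it is nilpotent in each bidegree. The homological perturbation lemma \cite{Cra} now shows that $(\mathsf M,\tilde d)$ is homotopy equivalent to $H(\mathsf M,d_0)$ with the differential
\[
\sum_{k\ge0}\pi\rho(\kappa\rho)^k\iota=\lambda\,d_\infty .
\]
Here $d_\infty$ has bidegree $(1,0)$, squares to zero, and equals $\pi d_1\iota$ modulo $\lambda$. By Lemma~\ref{lem:cube}, its reduction modulo $\lambda$ is the complex $\cC(D)$.

The quantum degrees of the generators of $\cC(D)$ all have the parity of the number of components of $L$, and the variables of $S$ have even quantum degree. So only even powers of $\lambda$ occur in $d_\infty$. It therefore defines a complex $\cC_\eps(D)$ over $S[\eps]$.
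\end{proof}

\subsection{Inverting \texorpdfstring{$\eps$}{epsilon}}

Let $R_\Gamma$ be defined like $R$, using the edges and vertices of $\Gamma$. Put $B=R_\Gamma\otimes S[\lambda^{\pm1}]$.

\begin{proposition}\label{prop:koszul}
The complex $(\mathsf M[\lambda^{-1}],\tilde d)$ is quasi-isomorphic to the complex of $B$-modules
\begin{equation}\label{eq:K}
\mathsf K_\Gamma=\bigotimes_{v}\Big(\lambda(b+\eta\beta)\ \Big|\ \lambda^{-1}(\eps\alpha+a\bar c)\Big)\otimes\Big(\eps+\bar c\eta\ \Big|\ a\beta\Big),
\end{equation}
where $v$ runs over the vertices of $\Gamma$. The bigrading of $\mathsf K_\Gamma$ does not depend on $D$.
\end{proposition}

\begin{proof}
At a double point, eliminate the unit entries $\mathsf p_0\to\mathsf m_1$ and $\mathsf n_0\to\mathsf o_1$ of \eqref{eq:MF}. What remains is
\begin{align*}
\mathsf p_1&\mapsto\lambda(b+\eta\beta)\,\mathsf m_0+(\eps+\bar c\eta)\,\mathsf n_1,&
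\mathsf o_0&\mapsto a\beta\,\mathsf m_0+\lambda^{-1}(\eps\alpha+a\bar c)\,\mathsf n_1,\\
\mathsf m_0&\mapsto\lambda^{-1}(\eps\alpha+a\bar c)\,\mathsf p_1+(\eps+\bar c\eta)\,\mathsf o_0,&
\mathsf n_1&\mapsto a\beta\,\mathsf p_1+\lambda(b+\eta\beta)\,\mathsf o_0 .
\end{align*}
This is the factor in \eqref{eq:K}.

At a crossing, the forward map $\lambda s$ has the unit entry $v_0\to v_1$. Eliminating it leaves
\[
\big(\lambda b\ \big|\ \lambda^{-1}(\eps\alpha+a\bar c)\big)
\]
for either sign of the crossing. The target of $\lambda b$ has bidegree $(1,3)$ at a positive crossing and $(0,0)$ at a negative one. These differ by the degree of the unit $\lambda$.

The $n-r$ forms $b$ at the crossings cut the $(n+1)$-dimensional space of flows on $D$ down to the $(r+1)$-dimensional space of flows on $\Gamma$. They are therefore independent, also together with $x_0$. Lemma~\ref{lem:excl} removes all the crossing factors, with no shift, and replaces $R$ by $R_\Gamma$.
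\end{proof}

\begin{proposition}\label{prop:Z}
The set $Z_\Gamma$ is a smooth closed subvariety of codimension $r$ in $\Spec S[\eps^{\pm1}]$. The homology of $\mathsf K_\Gamma$ is an invertible module over
\[
\mathcal O(Z_\Gamma)\otimes_{\F[\eps]}\F[\lambda]\otimes\F[x_0]/(x_0^2).
\]
\end{proposition}

\begin{proof}
Let $J\subset B$ be the ideal generated by the $4r$ entries of \eqref{eq:K}. Each entry acts null-homotopically, so $J$ annihilates the homology. Localize at a prime $\mathfrak p\supset J$. At each vertex, $\bar c$ and $\eta$ are then units, and there are two cases.

\emph{Type $X$: $\beta\in\mathfrak p$.} Then $b\in\mathfrak p$, and $a$ and $\alpha$ are units. The \emph{first pair} of entries, $b+\eta\beta$ and $a\beta$, generates the ideal $(b,\beta)$. Modulo this ideal, the \emph{second pair} is $\eps\alpha+a^2$ and $\eps+a\eta$. From
\[
a(\eps+a\eta)=\eps(a+\eta\alpha)+\eta(\eps\alpha+a^2)
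\]
we see that it generates $(a^2+\eps\alpha,\ a+\eta\alpha)$.

\emph{Type $E$: $\beta\notin\mathfrak p$.} Then $a,\alpha\in\mathfrak p$. The \emph{first pair}, $\eps\alpha+a\bar c$ and $a\beta$, generates $(a,\alpha)$. Modulo this ideal, the \emph{second pair} is $b+\eta\beta$ and $\eps+b\eta$. From
\[
\beta(\eps+b\eta)=(b^2+\eps\beta)+b(b+\eta\beta)
\]
we see that it generates $(b^2+\eps\beta,\ b+\eta\beta)$.

Pair the ends at each vertex according to its type. This gives circles numbered $0,\dots,k-1$, where circle $0$ carries $x_0$. In both cases, the first pair of entries says that $x$ and $y$ are constant on each pair of ends. By Lemma~\ref{lem:eta}, the second pair then says that the two functions
\[
x^2+\eps y\qquad\text{and}\qquad x+G'(y)
\]
take equal values on the two circles meeting at the vertex.

Choose a spanning tree $\tau$ of the touch graph. Select the first pair of entries at each vertex outside $\tau$, and the second pair at each vertex of $\tau$. This selects exactly one entry from each of the $2r$ factors of \eqref{eq:K}. By Lemma~\ref{lem:tree}, the selected first pairs make $x$ and $y$ constant on every circle. The selected second pairs then make the two functions above constant on $\Gamma$. So the selected entries generate $J_{\mathfrak p}$.

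Let $x_i,y_i$ be the values on circle $i$, and eliminate $x_i=x_0+G'(y_i)+G'(y_0)$. We find that $B_{\mathfrak p}/J_{\mathfrak p}$ is a localization of
\begin{equation}\label{eq:etale}
\F[x_0]/(x_0^2)\ \otimes\ \F[y_0,\dots,y_{k-1},g_1,\dots,g_N,\lambda^{\pm1}]\big/\big(\Theta(y_i)+\Theta(y_0):1\le i<k\big).
\end{equation}
Since $\Theta'=\eps$ is a unit, the second factor is \'etale over $\F[y_0,g_1,\dots,g_N,\lambda^{\pm1}]$. It is thus smooth of dimension $N+2$. The ring $B$ is Cohen--Macaulay of dimension $2r+N+2$, so the $2r$ selected entries form a regular sequence. By Lemma~\ref{lem:excl}, the localized homology is $B_{\mathfrak p}/J_{\mathfrak p}$.

It remains to identify $B/J$. At a point of $\Spec B/J$ the flow $y$ is admissible and $\Theta(y_e)$ is constant, by the above. Conversely, given a point of $Z_\Gamma$, put $x_e=G'(y_e)+G'(y_0)$. The computations in the two cases, read backwards, show that all entries vanish at this point. Finally, in the \'etale scheme defined by the equations in \eqref{eq:etale}, each condition $y_i\ne y_j$ is open and closed. So $Z_\Gamma$ is a disjoint union, over the choices of types, of open and closed subsets of such schemes, taken over $\F[\eps^{\pm1}]$. It is therefore closed and smooth of dimension $N+2$, that is, of codimension $r$, and $B/J$ is the ring in the statement.
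\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:symbol}]
Take $\cC_\eps(D)$ from Proposition~\ref{prop:eps}, and let $H$ be its homology.

(1) The long exact sequence for multiplication by $\eps$ embeds $H/\eps H$ in $H(\cC(D))$. By Main Theorem~\ref{main:codim}, the set $\Supp H\cap\{\eps=0\}$ has codimension at least $r$ in the hyperplane $\{\eps=0\}$. Hence it has codimension at least $r+1$ in $\Spec S[\eps]$.

(2) By Propositions~\ref{prop:eps} and~\ref{prop:koszul},
\[
H(\mathsf K_\Gamma)\cong H[\eps^{-1}]\oplus\lambda H[\eps^{-1}].
\]
The first summand is the part whose quantum degree has the parity of the number of components of $L$. That number is determined by the chord diagram, and so are the entries of \eqref{eq:K}. These entries involve the variables $x_e$ only through the sums $x_e+x_{e'}$. The ring $R_\Gamma$ is the tensor product of $\F[x_0]/(x_0^2)$ with the subring generated by these sums, so the choice of $x_0$ does not matter either.

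(3) This follows from the same decomposition and Proposition~\ref{prop:Z}.
\end{proof}

\begin{proof}[Proof of the Corollary]
The statement (BL1) is part of Corollary~\ref{cor:trunc}. Let $H$ be the homology of $\cC_\eps(D)$. By Lemma~\ref{lem:euler}(1), $\chi(H)=\widetilde V^{(r)}(L)$. By Main Theorem~\ref{main:symbol}, $H$ is supported in codimension at least $r$, and the kernel of $H\to\cW(\Gamma)$ is supported in codimension at least $r+1$. Therefore $\deg_rH=\deg_r\cW(\Gamma)$.
\end{proof}

\begin{remark}
For $g_N\ne0$ the polynomial $\Theta$ is separable of degree $4N$. So a fibre of $Z_\Gamma$ over a point $(y_0,G,\eps)$ with $g_N\neq0$ is the set of admissible colorings of the edges by $4N$ colors, with the color of one edge fixed. In particular, $\cW(\Gamma)\neq0$ exactly when the pairings $X$ and $E$ can be chosen at the vertices so that no resulting circle touches itself.
\end{remark}

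\begin{example}
Let $L$ be obtained from the standard diagram of the positive trefoil by making two crossings singular. The chord diagram has two interlaced chords. A flow is admissible exactly when it alternates between two distinct values $y$ and $y'$ along the knot. Thus $Z_\Gamma$ is cut out by one linear form, of bidegree $(2,2)$, and by the polynomial
\[
\frac{\Theta(y)+\Theta(y')}{y+y'},
\]
of bidegree $(-2,-6)$. Three of the four resolutions of $L$ are unknots, and so
\[
\widetilde V^{(2)}(L)=(q+q^{-1})(q^2+q^6-q^8-1)=q^6\,(q+q^{-1})\,(1-q^2)\,(1-q^{-6}).
\]
The last three factors correspond to the rank of $\cW(\Gamma)$ and to the two equations of its support.
\end{example}

\end{document}
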